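\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\mis}{{\min}_{\Sigma}}
\newcommand{\mas}{{\max}_{\Sigma}}
\newcommand{\ds}{\Delta_{\Sigma}}
\newcommand{\rs}{r_{\Sigma}}
\newcommand{\bs}{{\sf sum}}
\newcommand{\ex}{{\sf ex}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{MaxMinSum Steiner Systems Exist for Every Block Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When data chunks ranked by popularity are placed on servers according to a Steiner system, the block-sums of the system measure how evenly the servers are accessed. Dau and Milenkovic showed that every $S(2,k,n)$ on $\{0,\dots,n-1\}$ has a block of sum at most $(k-1)n/2$, attained this bound for triple systems, and asked what happens for larger blocks. We prove that the bound, rounded down, is attained exactly for every $k$ and every sufficiently large admissible $n$. We also determine the asymptotically optimal values of their two other balance measures for every $k\ge120$. The smallest difference between the extreme block-sums is $(\sqrt{k/3}+o(1))n$, and their smallest ratio tends to $(\sqrt{3k+1}+1)/(\sqrt{3k+1}-1)$.
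\end{abstract}

\section{Introduction}

A fractional repetition code~\cite{ER} may store $n$ coded chunks on servers indexed by the blocks of a Steiner system $S(2,k,n)$. Each server then holds $k$ chunks and two servers share at most one. The stored volume is balanced, but the traffic need not be, since some chunks are requested far more often than others. Dau and Milenkovic~\cite{DM} modeled this by labeling the chunks $0,\dots,n-1$ in order of popularity and comparing the sums of the labels in the blocks. One wants the smallest block-sum to be large, and the largest and smallest block-sums to be close.

They proved that the smallest block-sum is at most $(k-1)n/2$ and, by relabeling the Bose and Skolem constructions, that equality is possible for $k=3$ and every admissible $n\ge7$. Among the problems they left open are the extension to $k>3$ and the tightening of their bounds on the difference and the ratio of the extreme sums. Later work has concentrated on blocks of size $t+1$ in $t$-designs. Brummond~\cite{Br} attained the min-sum bound with resolvable systems $S(2,3,3^j)$ and $S(3,4,2^j)$. Chee et al.~\cite{Ch} found triple systems with difference $n+O(1)$ and nearly optimal partial systems $S(t,t+1,n)$. They also showed that some triple systems have only poor labelings, so the system has to be built together with its labeling. Labelings of the blocks are studied in~\cite{Co,Lu}. We know of no earlier result attaining the min-sum bound for infinitely many $S(2,k,n)$ with a fixed $k\ge4$.

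This paper has two main results. The first (Theorem~\ref{thm:main}) is that, for every $k$ and all large $n$, the divisibility conditions of Wilson's existence theorem~\cite{Wi} already guarantee an $S(2,k,n)$ with min-sum exactly $\lfloor(k-1)n/2\rfloor$. The second (Theorem~\ref{thm:window} and Corollary~\ref{cor:diff}) gives the asymptotically optimal difference and ratio for all $k\ge120$. The optimal difference grows like $n\sqrt{k/3}$, whereas the previously known lower bound is about $n$ for every $k$.

The difficulty in the first result is that there is no room to spare. On average, the blocks through the point $x$ exceed the target sum by only about $x$. In particular, the blocks through $0$ must split the other points into sets of equal, or almost equal, sum. General existence theorems for designs do not apply to so thin a family of blocks. We prove a robust theorem on equal-sum partitions, use it to build the blocks through the small points, and combine it with a fractional design defined by ternary digits. The partition theorem is proved by absorption. It uses Montgomery's distributive method~\cite{Mo}, and the idea of absorbing pairs $\{a,-a\}$ comes from the work of M\"uyesser and Pokrovskiy~\cite{MP} on finite groups. We also rely on theorems of Keevash~\cite{Ke} and of Ehard, Glock and Joos~\cite{EGJ}.

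Section~\ref{sec:prelim} gives the bounds and the tools. Section~\ref{sec:min} treats the min-sum, and Section~\ref{sec:diff} the difference and the ratio. Section~\ref{sec:end} lists open problems.

\section{Problem Statement and Preliminaries}\label{sec:prelim}

We write $[a,b]$ for an interval of integers unless the context is real. The block size $k$ is fixed. The notation $a\ll b$ means that $a$ is small enough in terms of $k$ and $b$.

\begin{definition}
An $S(2,k,n)$ is a family of $k$-subsets (blocks) of $[0,n-1]$ covering each pair exactly once. A \emph{packing} covers each pair at most once. The order $n$ is \emph{admissible} if $k-1\mid n-1$ and $k(k-1)\mid n(n-1)$. Let $\bs(B)=\sum_{x\in B}x$. The \emph{min-sum} $\mis$ and \emph{max-sum} $\mas$ are the extreme block-sums, the \emph{difference-sum} is $\ds=\mas-\mis$, and the \emph{ratio-sum} is $\rs=\mas/\mis$.
\end{definition}

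Throughout,
\[
q=k-1,\qquad r=(n-1)/q,\qquad T=\lfloor qn/2\rfloor,\qquad \ex(B)=\bs(B)-T .
\]
We call $\ex(B)$ the \emph{excess} of $B$. If the blocks through $x$ cover every pair containing $x$ exactly once, their sums add up to $rx+\binom n2-x$. Hence
\begin{equation}\label{eq:budget}
\sum_{B\ni x}\ex(B)=x(r-1)+r\,(qn/2-T),\qquad qn/2-T\in\{0,\tfrac12\}.
\end{equation}
We call this quantity the \emph{budget} of $x$. Taking $x=0$ recovers the following bound.

\begin{proposition}[\cite{DM}]\label{pro:min}
Every $S(2,k,n)$ has $\mis\le T$.
\end{proposition}

The other two measures are constrained by the variance of the block-sums, through the inequality of Bhatia and Davis~\cite{BD}.

\begin{proposition}\label{pro:var}
Let $\bar s=k(n-1)/2$ and $\sigma^2=k(n-k)(n+1)/12$. Every $S(2,k,n)$ satisfies
\[
(\mas-\bar s)(\bar s-\mis)\ge\sigma^2,\qquad \ds\ge2\sigma,\qquad \frac{(\rs-1)^2}{4\rs}\ge\frac{\sigma^2}{\bar s^2}.
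\]
\end{proposition}
\begin{proof}
The sum $S$ of a random block has mean $\bar s$. With $z_x=x-(n-1)/2$ we have $\sum_B(\bs(B)-\bar s)^2=r\sum z_x^2+\sum_{x\ne y}z_xz_y=(r-1)n(n^2-1)/12$. There are $nr/k$ blocks, so $S$ has variance $\sigma^2$. The first inequality is $\E[(\mas-S)(S-\mis)]\ge0$, and the second follows from it. For the third, put $a=\mis$ and note that $\bar s^2+\sigma^2\le\bar s(1+\rs)a-\rs a^2\le\bar s^2(1+\rs)^2/(4\rs)$.
\end{proof}

We now collect the published results that we use. A graph is \emph{divisible} if $k-1$ divides all its degrees and $\binom k2$ divides its number of edges.

\head{Keevash's theorem} (\cite[Theorem 1.10]{Ke}, for graphs). There are $c_0,h>0$, depending only on $k$, with the following property. Fix $w\in(0,1)$ and $c<c_0w^h$. A divisible graph $G$ on $n$ vertices, $n$ large, decomposes into $k$-cliques if it is
\begin{itemize}
\item \emph{regular}: all its $k$-cliques can be given weights in $[wn^{2-k},w^{-1}n^{2-k}]$ so that each edge receives total weight $1\pm c$; and
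\item \emph{extendable}: if $H$ is a graph without isolated vertices, $F\subseteq V(H)$, and $h$ edges of $H$ do not lie inside $F$, then every injection $F\to V(G)$ has at least $wn^{|V(H)\setminus F|}$ injective extensions to $V(H)$ that map these $h$ edges to edges of $G$.
\end{itemize}

\head{The Ehard--Glock--Joos theorem} (\cite[Theorem 1.2]{EGJ}, a special case). Fix $s\ge2$. Consider an $s$-uniform hypergraph with degrees at most $\Delta$, codegrees at most $\Delta^{1/2}$, and edge set $E$ of size $\Delta^{O(1)}$. Given $\Delta^{O(1)}$ functions $f\ge0$ on $E$ with $f(E)\ge\Delta^{3/2}\max f$, there is a matching $\mathcal M$ with $f(\mathcal M)=(1+o(1))f(E)/\Delta$ for all of them, as $\Delta\to\infty$. Here $f(E')=\sum_{e\in E'}f(e)$.

\head{Montgomery's lemma} (\cite[Lemma 2.8]{Mo}). For large $m$ there is a bipartite graph of maximum degree at most $40$ with classes $\mathcal X$ and $\mathcal Y\cup\mathcal Z$, where $|\mathcal X|=3m$ and $|\mathcal Y|=|\mathcal Z|=2m$, in which $\mathcal X$ has a perfect matching to $\mathcal Y\cup\mathcal Z'$ for every $m$-set $\mathcal Z'\subseteq\mathcal Z$.

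\medskip
If $\omega$ assigns weights to some sets, the \emph{load} of a point or pair is the total weight of the sets containing it. We write $\langle\omega,f\rangle=\sum_B\omega(B)f(B)$.

\begin{lemma}\label{lem:nibble}
Fix $s\ge2$. Let $\omega\ge0$ be a weighting, of total weight $\Omega(n)$, of an $s$-uniform hypergraph with $n^{O(1)}$ edges. Suppose that vertices have load at most $1+o(1)$ and pairs of vertices have load $O(1/n)$. Given $n^{O(1)}$ functions $f$ from the edges to the real interval $[0,1]$ with $\langle\omega,f\rangle=O(n)$, there is a matching $\mathcal M$ with $f(\mathcal M)=\langle\omega,f\rangle+o(n)$ for all of them.
\end{lemma}
\begin{proof}
Let $g$ be the constant function with $\langle\omega,g\rangle=n$. Keep each edge $e$ independently with probability $\sqrt n\,\omega(e)$. By Chernoff's bound, with high probability the degrees are at most $\Delta=(1+o(1))\sqrt n$, the codegrees are at most $\Delta^{1/2}$, and each $f$, as well as $g$, has total $\sqrt n(\langle\omega,\cdot\rangle+o(n))$. Apply the Ehard--Glock--Joos theorem to $g$ and all the functions $f+g$, and subtract.
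\end{proof}

Both of our constructions end by using a random reserve of pairs. Let $X,W\subseteq[0,n-1]$ be disjoint, and suppose that for some constant $c>0$,
\begin{equation}\label{eq:reserve}
|W|\ge cn,\qquad c\le p,p'\le1-c,\qquad p'|W|\ge(k-2)p|X|+cn .
\end{equation}
Put $p_e=p$ for pairs $e$ between $X$ and $W$, $p_e=p'$ for pairs inside $W$, and $p_e=0$ otherwise. The \emph{reserve} $R$ contains each pair $e$ independently with probability $p_e$.

\begin{proposition}\label{pro:reserve}
There is $\gamma_0=\gamma_0(k,c)>0$ with the following property. Let $\omega\ge0$ be a weighting of the $k$-sets with total weight $\Omega(n^2)$ and $\omega(B)=O(n^{2-k})$, in which each pair $e$ has load at most $1-p_e+o(1)$. Fix $n^{O(1)}$ functions $f$ with values between $0$ and $1$, each supported on the $k$-sets through one point. Then, with high probability:
\begin{enumerate}
\item[(a)] There is a packing $P$ in the support of $\omega$ that covers no pair of $R$ and has $f(P)=\langle\omega,f\rangle+o(n)$ for all these $f$.
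\item[(b)] Every divisible graph $G$ on $X\cup W$ that differs from $R$ in at most $\gamma_0n$ pairs at each point decomposes into $k$-cliques, each with at least $k-2$ points in $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\omega'(B)=\omega(B)/\prod_{e\subseteq B}(1-p_e)$ if $B$ contains no pair of $R$, and $\omega'(B)=0$ otherwise. Then $\E\,\omega'(B)=\omega(B)$. Given $e\notin R$, the $\omega'$-load of $e$ has mean at most $1+o(1)$. It changes by $O(1/n)$ when a pair meeting $e$ is resampled, and by $O(1/n^2)$ for any other pair. Similarly, $\langle\omega',f\rangle$ changes by $O(1)$ for $n$ pairs and by $O(1/n)$ for the rest. By McDiarmid's inequality, with high probability all loads are at most $1+o(1)$ and $\langle\omega',f\rangle=\langle\omega,f\rangle+o(n)$. The total weight likewise remains $\Omega(n^2)$. Apply Lemma~\ref{lem:nibble} to $\omega'$, with the pairs as vertices.

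(b) Constants here depend only on $k$ and $c$. With high probability, every set of boundedly many points has the expected number of common $R$-neighbors in $W$ and in $X$, up to $o(n)$.

First cover the edges of $G$ inside $X$ one at a time, each by a clique of unused edges of $G$ with $k-2$ points in $W$. Never choose a point of $W$ that has already been chosen $\sqrt{\gamma_0}\,n$ times. There are $O(\sqrt{\gamma_0}\,n)$ such points, and each point loses $O(\sqrt{\gamma_0}\,n)$ edges, so a choice always exists. The remaining graph $G'$ is divisible, has no edge inside $X$, and differs from $R$ in $O(\sqrt{\gamma_0}\,n)$ pairs at each point. It is extendable, since all new vertices can be embedded in $W$.

Give all cliques of $G'$ that meet $X$ a common weight, chosen so that the edges between $X$ and $W$ have load $1+O(\sqrt{\gamma_0})$. Counting cliques point by point, the edges inside $W$ then have load $(k-2)p|X|/(p'|W|)+O(\sqrt{\gamma_0})$. By~\eqref{eq:reserve} this is bounded away from $1$. A common weight on the cliques inside $W$ raises it to $1+O(\sqrt{\gamma_0})$. Both weights are $\Theta(n^{2-k})$, so Keevash's theorem applies when $\gamma_0$ is small.
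\end{proof}

\section{Existence of Steiner Systems with Maximum Min-Sum}\label{sec:min}

\begin{theorem}\label{thm:main}
For every $k\ge3$ and every sufficiently large admissible $n$, there is an $S(2,k,n)$ with min-sum exactly $\lfloor(k-1)n/2\rfloor$.
\end{theorem}

Replacing each point $x$ by $n-1-x$ gives a system with max-sum $\lceil(k+1)n/2\rceil-k$, which is also optimal. The case $k=3$ is the theorem of~\cite{DM}, so from now on $k\ge4$ and $q\ge3$. We first prove three lemmas on equal-sum partitions, then two on fractional designs, and then give the construction.

\head{Equal-Sum Partitions.}
Let $I=[-h,h]$. A \emph{transversal} is a tuple in $I^q$ with sum zero. Its $i$th entry is regarded as an element of the $i$th of $q$ disjoint copies of $I$, called \emph{parts}.

We need a weighting of the transversals in which every element has load $1$. For $a,b,c\in I$ let $g(a,b,c)=\max(|a|,|b|,|c|)/(h(h+1))$, and let $g=0$ outside $I^3$. This is a discrete form of a known coupling of three uniform variables with constant sum. For $0\le a\le h$,
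\[
\sum_{b+c=-a}g(a,b,c)=\frac{a(a+1)+2\sum_{j=a+1}^hj}{h(h+1)}=1,
\]
and the same holds for $-a$. With $S_j=x_1+\dots+x_j$, the weighting
\begin{equation}\label{eq:rho}
\prod_{j=2}^{q-1}g(S_{j-1},x_j,-S_j)
\end{equation}
therefore gives every element load $1$. Let $\rho$ be its average over all orderings of the coordinates. Then $\rho\le h^{2-q}$, and $\rho$ is positive on all permutations of $(a,0,\dots,0,-a)$ for $1\le a\le h$.

\begin{definition}
A \emph{$\mu$-system} consists of sets $A_1,\dots,A_q\subseteq I$ of equal size, one in each part, and a family of \emph{banned} transversals, such that $|I\setminus A_i|\le\mu h$, $\sum_i\sum_{a\in A_i}a=0$, and each element lies in at most $\mu h^{q-2}$ banned transversals. A transversal is \emph{good} if it lies in $A_1\times\dots\times A_q$ and is not banned.
\end{definition}

\begin{lemma}\label{lem:frac}
If $1/h\ll\mu\ll1$, the good transversals of any $\mu$-system have nonnegative weights, at most $2h^{2-q}$, that give every element of every $A_i$ load $1$.
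\end{lemma}
\begin{proof}
Call $d=(d_1,\dots,d_q)$, with $d_i\colon I\to\mathbb R$, \emph{balanced} if the $d_i$ have equal totals and $\sum_i\sum_aa\,d_i(a)=0$. The loads of any signed weighting of transversals are balanced. We claim that each balanced $d$ is the load vector of a signed weighting $\Lambda d$ with $|\Lambda d|\le C\|d\|_\infty\rho$, where $C=C(q)$.

Consider the transversals with $x_1\in I$ arbitrary, $0.29h\le x_2-x_3\le0.41h$, and $h/(20q)\le x_j\le h/(10q)$ for $j\ge4$. Here $|x_2|,|x_3|,|S_2|\le0.9h$. The triple in the first factor of~\eqref{eq:rho} has two entries differing by at least $0.19h$, and each later factor has $-S_j\ge h/(20q)$. So $\rho=\Omega(h^{2-q})$ on this region.

The region contains a box with sides $\Theta(h)$ in the coordinates $x_1,\dots,x_{q-1}$. Some affine function on this box, of size $O(\|d\|_\infty h^{2-q})$, has loads with the same total and the same first moment as $d_i$ in every part $i$. After subtracting these loads, we may treat the parts separately. By symmetry, assume that $d_2=\dots=d_q=0$ and $\sum d_1(a)=\sum a\,d_1(a)=0$.

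Let $F(a)=-\sum_{b<a}(a-b)d_1(b)$. Then $F$ vanishes for $|a|\ge h$, $|F|=O(h^2\|d\|_\infty)$, and the central second difference $\partial^2F$ equals $-d_1$. Let $\phi$ be a probability distribution on the integers between $0.3h$ and $0.4h$, with mass $1/2$ on each parity class, $\phi=O(h^{-1})$ and $\partial^2\phi=O(h^{-3})$. A shifted threefold convolution of uniform distributions on intervals of even length will do. Let $u$ be the uniform distribution on the integers between $h/(20q)$ and $h/(10q)$. On integer tuples with sum zero, put
\begin{align*}
G(x)&=2F(x_1)\,\phi(x_2-x_3)\prod\nolimits_{j\ge4}u(x_j),\\
w(x)&=G(x)-G(x+e_1-e_2)-G(x-e_1+e_3)+G(x-e_2+e_3),
\end{align*}
where the $e_i$ are the unit vectors. The loads of $G$ in part $1$ are given by $F$, so those of $w$ are $-\partial^2F=d_1$. In every other part the four terms cancel in pairs. With $s=x_2-x_3-1$ we have
\[
w(x)=2\big(d_1(x_1)\phi(s)+F(x_1)\,\partial^2\phi(s)\big)\prod\nolimits_{j\ge4}u(x_j).
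\]
Thus $w$ is supported on the above region and is $O(\|d\|_\infty h^{2-q})$. This proves the claim.

Each element of $A_i$ lies in $O(\mu h^{q-2})$ transversals that are not good. Restrict $\rho$ to the good ones, and let $d^{(0)}$ be the indicator of the sets $A_i$ minus the resulting loads. It is balanced, supported on the $A_i$, and $O(\mu)$. Given $d^{(j)}$, add the restriction of $\Lambda d^{(j)}$ to the good transversals. The new deficit $d^{(j+1)}$ is again balanced and supported on the $A_i$, and $\|d^{(j+1)}\|_\infty=O(\mu)\|d^{(j)}\|_\infty$. The corrections converge, and their total is at most $\rho/2$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:match}
If $1/h\ll\eps\ll1$, the elements of the sets $A_i$ in any $\eps$-system can be partitioned into good transversals.
\end{lemma}
\begin{proof}
Take $\eps\ll\nu\ll\mu\ll1$. A \emph{mirror pair} is a pair $\{a,-a\}$, $a\ne0$, in one part. A \emph{couple} is any two elements of one part.

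\emph{Step 1: local patterns.} Suppose that $a+a'=z+z'$ in part $i$. Take a number $b$ in a second part, and vectors $e,e'$ indexed by the $q-3$ parts other than these two and a third. Write $\Sigma e$ for the sum of the entries of $e$, and put
\[
c=-a-b-\Sigma e,\qquad c'=-z-b-\Sigma e,\qquad b'=-a'-c'-\Sigma e' .
\]
The \emph{outer} tuples $(a,b,c,e),(a',b',c',e')$ and the \emph{inner} tuples $(z,b,c',e),(z',b',c,e')$ all have sum zero. Outside part $i$ the two kinds use the same elements. We call this a \emph{switch}, and we take $z\approx(a+a')/2$, $b\approx-a/2$ and $e,e'\approx0$. Here $\approx$ means that a free parameter ranges over the integers within $h/(1000q)$ of the given value. Then $c$ is close to $-a/2$, and $b',c'$ are close to $-a'/2$. We use four patterns.
\begin{itemize}
\item A \emph{gadget} for prescribed mirror pairs $\pm y_1,\dots,\pm y_q$, one in each part. Take a transversal $u$ with $u_1,\dots,u_{q-1}\approx0$. In each part $i$ take a switch with $(a,a',z,z')=(y_i,-y_i,u_i,-u_i)$. The inner tuples partition a set, the \emph{body} of the gadget. The outer tuples, together with $u$ and $-u$, partition the union of the body and the prescribed pairs.
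\item A \emph{fill} consists of such transversals $u$ and $-u$ alone.
\item A \emph{split} of a prescribed element $a$ is a transversal through $a$ in which one other entry is $\approx-a/2$, $q-3$ entries are $\approx0$, and the last is determined.
\item A \emph{merge} of one prescribed couple, or of two in different parts, into another part $l$. The couples have nonzero sums and elements of size at most $0.6h$, and their total $\varsigma$ satisfies $|\varsigma|\le1.1h$. For each couple $a,a'$ take a switch, and use its outer tuples and the negatives of its inner tuples. Add two more transversals. The first consists of the elements $z$ of the switches, an element $y$ of part $l$, and entries $v_j\approx0$ in all other parts. The second consists of the elements $z'$, an element $y'$ of part $l$, and the entries $-v_j$. Then $y+y'=-\varsigma$, and both are close to $-\varsigma/2$. The merge covers the prescribed couples, some complete mirror pairs, and $y,y'$.
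\end{itemize}
In each pattern the unprescribed entries lie in $I$ and are nonconstant affine functions of the parameters. Two entries in the same part are never identically equal. In a merge, they are identically opposite only where the description says so, and in the case of $y,y'$ when $\varsigma=0$. Each tuple has $q-2$ independent entries if it contains a prescribed element, and $q-1$ otherwise. Consequently, if the prescribed elements lie in the $A_i$, a random choice of the parameters produces
\begin{itemize}
\item an accidental coincidence, up to sign, with probability $O(1/h)$;
\item a tuple that is not good with probability $O(\eps)$;
\item an unprescribed entry in a given set of $\lambda h$ elements with probability $O(\lambda)$.
\end{itemize}

\emph{Step 2: the absorber.} Select each mirror pair independently with probability $\mu$. For a given fill, split or merge, consider the proportion of parameter values for which all unprescribed entries are selected. Its mean is at least $(1-o(1))\mu^{C}$ for some $C=C(q)$, and each pair affects it by $O(1/h)$. There are polynomially many prescriptions. By McDiarmid's inequality we may assume that all these proportions are at least $\mu^C/2$, and that each part has $(\mu+o(1))h$ selected pairs. Discard $O(\eps h)$ pairs so that each part retains the same number $f$, all inside $A_i$. Call the retained pairs \emph{flexible}. By Step 1:
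\begin{quote}
$(*)$ Any fill, split or merge can be made from good transversals whose unprescribed entries lie in flexible pairs and avoid any given $O(\nu h)$ elements.
\end{quote}

Take Montgomery's graph with $m=f-\lfloor\nu h\rfloor$. For each $i$, label $f$ vertices of $\mathcal Z$ by the flexible pairs of part $i$, and label $\mathcal Y$ by $2m$ further mirror pairs in $A_i$. For each $x\in\mathcal X$ and each choice of one pair from each part labeling a neighbor of $x$, build a gadget for the chosen pairs. There are at most $3m\cdot40^q=O(\mu h)$ gadgets. By Step 1 we can choose them greedily, with good tuples, so that the bodies are disjoint from each other and from all labels.

Let $\Omega$ be the union of the labels and the bodies. If any $\lfloor\nu h\rfloor$ flexible pairs are removed from each part, the rest of $\Omega$ can be partitioned into good transversals. Indeed, in each part match $\mathcal X$ to the $3m$ remaining labels. For each $x\in\mathcal X$, let the gadget for its $q$ partners cover them. Cover all other bodies by their inner tuples.

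\emph{Step 3: the remaining elements.} Deleting $\Omega$ leaves an $O(\mu)$-system. By Lemmas~\ref{lem:frac} and~\ref{lem:nibble}, disjoint good transversals cover all but $t=o(h)$ of its elements in each part. Dropping one transversal if necessary, assume that $t$ is even. The uncovered elements have total zero.

Cover each of them by a split, using $(*)$ and fresh flexible pairs. Call the uncovered half of a used flexible pair a \emph{token}. Each part now has $(q-1)t$ tokens, of size at most $0.52h$, and the total of all tokens is zero. Group the tokens into couples. No couple has sum zero, since distinct tokens come from distinct mirror pairs. Order the couples so that all partial sums have size at most $1.04h$. This is done by always taking a couple whose sign is opposite to that of the current partial sum.

A merge replaces one or two couples of tokens by the couple $-y,-y'$ with the same total, or by nothing if that total is zero. Using $(*)$, merge the couples in order into one running couple. When the next couple lies in the same part as the running one, first move the running couple to another part by a merge of its own. The total is zero, so at the end no token remains.

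We have used $O(t)$ flexible pairs, all completely. Each part has lost the same number, since every transversal meets every part once. Add fills until this number is $\lfloor\nu h\rfloor$, and finish by Step 2.
\end{proof}

Call a graph on a set of integers \emph{$s$-sparse} if its degrees are at most $s$ and, in the case $q=3$, at most $s$ of its edges have any given sum. The second condition is needed because a single matching of constant sum could otherwise destroy all the triples of the required sum through one point.

\begin{lemma}\label{lem:link}
There is $\eps=\eps(q)>0$ such that the following holds for large $n$. Let $U\subseteq[0,n-1]$ satisfy $|U|\ge(1-\eps)n$ and $q\mid|U|$, and let $F$ be an $\eps n$-sparse graph on $U$. Then $U$ can be partitioned into $q$-sets that contain no edge of $F$ and whose sums differ by at most $1$.
\end{lemma}
\begin{proof}
Cut $U$ into $q$ consecutive sets of size $n'=|U|/q$. Write $\sum_{u\in U}u=sn'+t$ with $0\le t<n'$, and decrease the $t$ smallest elements of the first set by $1$. As $s=q^2n'/2+O(\eps n)$, there are integers $c_i=(i-\frac12)n'+O(\eps n)$ with sum $s$. Subtract $c_i$ from the $i$th set. The resulting sets $A_i$ have total zero and lie in $[-h,h]$ for some $h=n'/2+O(\eps n)$. A transversal in their product corresponds to a $q$-subset of $U$ with sum $s$ or $s+1$. Ban it if this subset contains an edge of $F$.

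For a given element, $O(\eps h^{q-2})$ transversals through it are banned by an edge at that element. For $q\ge4$, the other edges ban $O(\eps h^2\cdot h^{q-4})$. For $q=3$ they ban at most $2\eps n$, since the edge has one of two possible sums. So we have an $O(\eps)$-system, and Lemma~\ref{lem:match} applies.
\end{proof}

The pairs inside the $q$-sets of such a partition form a $q$-sparse graph. For $q=3$ this is because an edge of given sum determines the third point of its triple up to two possibilities.

\head{Templates.}
For odd $M$ and $x\in[0,M-1]^k$, let $e(x)=\sum x_i-q(M-1)/2$. Call $x$ \emph{allowed} if $e(x)\ge0$.

\begin{definition}
A \emph{template of order $M$} is a probability distribution on the allowed tuples that is invariant under permuting the coordinates, and in which every two coordinates are independent and uniform on $[0,M-1]$.
\end{definition}

In a template, $\E[e(x)\mid x_1]=x_1$. If $x$ and $y$ are drawn independently from templates of orders $M$ and $M'$, then $M'x+y$ follows a template of order $MM'$, because $e(M'x+y)=M'e(x)+e(y)$. We call this the \emph{product}.

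\begin{lemma}\label{lem:three}
For $k\ge4$ there is a template $\tau$ of order $3$ whose support contains $\{1,2\}^k$.
\end{lemma}
\begin{proof}
Let $n_0,n_1,n_2$ count the digits of a tuple, and let $K=k(k-1)/9$. It suffices to find a distribution of these counts with
\[
\E n_0=\E n_2=k/3,\qquad \E\,n_0(n_0-1)=\E\,n_0n_2=\E\,n_2(n_2-1)=K .
\]
Give mass $\lambda_j$ to the counts $(j,k+1-2j,j-1)$, whose digit sum is $q$. Choose these masses so that $3j\lambda_j/k$ is the probability distribution with mean $(k+2)/3$ on the nearest integers $j$. This is possible since $\lceil(k+2)/3\rceil\le(k+1)/2$. The three equations involving $n_0$ now hold. The total mass $\lambda=\sum\lambda_j$ equals
\[
\frac{k+1}{k+3},\qquad\frac{k}{k+2},\qquad\frac{k(k+3)}{(k+1)(k+4)}
\]
for $k\equiv0,1,2\pmod3$, respectively. In all cases $2/3\le\lambda\le(k+1)/(k+3)$.

The remaining mass goes to tuples with $n_0=0$. We need a measure on $n_2\in[0,k]$ for which $1$, $n_2$ and $n_2(n_2-1)$ have integrals $1-\lambda$, $\lambda$ and $2k/3-2\lambda$. The facets of the cone of such moment vectors correspond to the polynomials $n_2(k-n_2)$ and $(n_2-u)(n_2-u+1)$ for $u\in[1,k]$. Their prescribed integrals are $(k+1)\lambda-2k/3>0$ and
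\[
\frac{2k}3-2u+u(u+1)(1-\lambda)\ge\frac2{k+3}\Big(u^2-(k+2)u+\frac{k(k+3)}3\Big)>0,
\]
where the last quadratic has discriminant $(12-k^2)/3<0$. So the moment vector is interior to the cone, and it is realized by a measure with full support.
\end{proof}

\begin{example}
For $k=4$, with probability $2/3$ take a random permutation of $(0,0,1,2)$. Otherwise choose $j$ uniformly from $[0,4]$ and randomly arrange $j$ twos and $4-j$ ones. Every two digits are independent and uniform, and the digit sum is at least $3$.
\end{example}

Powers of $\tau$ give templates of order $3^d$. To make room for the reserve, we need one that contains certain tuples of very large sum.

\begin{lemma}\label{lem:template}
For $M=3^d$ there is a template of order $M$ whose support contains $(a,M-1,\dots,M-1)$ for every $a\in[1,M-1]$.
\end{lemma}
\begin{proof}
For a symmetric function $\varphi$ on $[0,M-1]^2$, write $\varphi[x]=\sum_{i<j}\varphi(x_i,x_j)$. Templates correspond to representations of the all-ones matrix in the polyhedral cone generated by the pair-count matrices of allowed tuples. The smallest face containing that matrix is exposed by a linear functional. Hence there is a $\varphi$ such that
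\[
\sum_{a,b}\varphi(a,b)=0,\qquad\varphi[x]\ge0\ \text{ for all allowed }x,
\]
and such that every allowed $x$ with $\varphi[x]=0$ lies in the support of some template. We show that $\varphi$ vanishes on $[1,M-1]^2$. The lemma then follows by averaging templates.

For $m=M,M/3,\dots,3$ in turn, we assume that $\varphi=0$ on $[m,M-1]^2$ and deduce that $\varphi=0$ on $[m/3,M-1]^2$. The first assumption is vacuous.

\emph{Step 1: tuples on which $\varphi$ vanishes.} Define a template $\sigma$ of order $m$ as follows. Draw the leading ternary digits from $\tau$. If they consist of twos and at most two ones, choose all other digits independently and uniformly. The result is allowed, since these leading digits have $e\ge q$. Otherwise draw the other digits from a power of $\tau$. The support of $\sigma$ contains $(x,y,m-1,\dots,m-1)$ whenever $x,y\in[m/3,m-1]$.

Let $M/m=2h+1$, and write each label as $m(Y+h)+y$, with \emph{cell} $Y\in[-h,h]$ and \emph{offset} $y\in[0,m-1]$. Labels in cell $-h$ are called \emph{low} in this proof. Form a random tuple $x$ by putting $Y_1=-h$, drawing $(Y_2,\dots,Y_k)$ from $\rho/(2h+1)$, and drawing the offsets independently from $\sigma$. If $h=0$, all the $Y_i$ are $0$. This tuple is allowed.

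Let $\tilde\varphi$ be $\varphi/2$ on pairs of low labels and $\varphi$ elsewhere. By our assumption, $\varphi[x]=\sum_{i\text{ low}}\sum_{j\ne i}\tilde\varphi(x_i,x_j)$. Given the cells, the inner sum has the same mean for each low position $i$. If $\ell$ is the number of low positions, then
\[
\E\frac{\varphi[x]}\ell=\E\sum_{j\ne1}\tilde\varphi(x_1,x_j)=\frac q{mM}\sum_{a<m}\sum_b\tilde\varphi(a,b)=\frac q{2mM}\sum_{a,b}\varphi(a,b)=0 .
\]
So $\varphi[x]=0$ for every tuple in the support of this distribution. Call these tuples \emph{tight}.

\emph{Step 2: $\varphi(x,M-1)=0$ for $x\in[m/3,m-1]$.} Let $t_Y$ be the largest label in cell $Y$. Put $f(Y)=\varphi(x,t_Y)$, but halve $f(-h)$ if $x=m-1$. We show that $f=0$, first for $x=m-1$ and then for the other $x$. In the first case $\varphi[x,t_{Y_2},\dots,t_{Y_k}]=\ell\sum f(Y_i)$. In the second case it equals $\sum f(Y_i)$, by the first.

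This tuple has $e=m\sum Y_i+x+q(m-1)/2$, so it is allowed when $\sum Y_i\ge-1$. It is tight when $(Y_2,\dots,Y_k)$ is in the support of $\rho$. If $h=0$, this gives $f(0)=0$. If $h\ge1$, it gives $f(Y)\ge0$ for $Y\ge0$, and
\begin{equation}\label{eq:f}
f(Y)+f(-Y)+(q-2)f(0)=0\qquad(1\le Y\le h).
\end{equation}
The cells $(-1,-1,1,0,\dots,0)$ give $2f(-1)+f(1)+(q-3)f(0)\ge0$. By~\eqref{eq:f} this says that $f(1)+(q-1)f(0)\le0$, so $f(0)=f(\pm1)=0$. If $f(Y)=0$ and $1\le Y<h$, the cells $(-Y-1,Y,0,\dots,0)$ give $f(-Y-1)\ge0$. Then~\eqref{eq:f} gives $f(\pm(Y+1))=0$. Thus $f=0$.

\emph{Step 3: conclusion.} Since $k-2\ge q/2$, the tuple $(x,y,M-1,\dots,M-1)$ is always allowed. Step 2 now shows that $\varphi\ge0$ on $[m/3,M-1]^2$. It remains to put each $x\in[m/3,m-1]$ and $y\ge m/3$ into a tight tuple with all entries at least $m/3$.

Let $y$ have cell $Y$ and offset $y_0$. If $y_0\ge m/3$, take $Y_2=Y$ and the offsets $(x,y_0,m-1,\dots,m-1)$. Otherwise $y$ is not low, so $h\ge1$. Choose $(Y_2,\dots,Y_k)$ with $Y_2=Y$ among the permutations of the tuples $(a,0,\dots,0,-a)$, $a\ge1$. At most one of these cells is low. By pairwise independence, some tuple in the support of $\sigma$ begins with $x,y_0$. Its leading digits sum to at least $q\ge3$, and those of $x$ and $y_0$ contribute at most $2$. So a third offset is at least $m/3$. Permute it into the position of the other low cell, if there is one.
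\end{proof}

\head{The Construction.}
Take $\eps$ from Lemma~\ref{lem:link}, and choose constants
\[
1/n\ll1/N\ll\delta\ll\eta\ll\gamma\ll\theta\ll\xi\ll\eps ,
\]
where $M=1/\xi$ and $N$ are powers of $3$, and $D=1/\gamma$ is an integer. We omit rounding of $\delta n$. Implied constants depend only on $k$, except when we check the hypotheses of Proposition~\ref{pro:reserve}.

Let $m=\lfloor n/(N+1)\rfloor$. Divide the largest $Nm$ points into $N$ consecutive \emph{cells} of size $m$, numbered $0,\dots,N-1$. Between $m$ and $m+N$ points lie below the cells. Group the cells into $M$ consecutive \emph{bands} of equal size. Let $W$ be the last band, and let $X$ be the union of the bands other than the first and last. A point is \emph{low} if it lies in the first band and is at least $\delta n$. A \emph{class} is a residue class modulo $D$, and a pair is \emph{congruent} if it lies in one class.

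We build a packing in which every block has nonnegative excess. It is completed first at the points below $\delta n$, then at the low points, and finally everywhere.

\head{Phase 1: the points below $\delta n$.}
For $j=0,1,\dots,\delta n-1$, let $U$ be the set of points whose pair with $j$ is still uncovered. Then $q\mid|U|$ and $|U|\ge n-1-qj$. The covered pairs inside $U$ form a $q\delta n$-sparse graph. By repeated use of Lemma~\ref{lem:link}, find $\lfloor\eps n/(2q)\rfloor$ partitions of $U$ into $q$-sets that use no covered pair and share no pair with each other. Choose one uniformly at random, and add $j$ to each of its sets to form blocks.

All these blocks have excess between $0$ and $3\delta n$. Indeed, by induction the at most $j$ earlier blocks through $j$ use at most $3\delta nj\le j(r-1)$ of its budget. By~\eqref{eq:budget}, the average excess of the new blocks lies between $0$ and $(j+1)r/(r-j)\le2\delta n$. Their excesses are integers that differ by at most $1$.

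Let $A$ be the resulting packing. At each step, a given pair of points above $j$ is covered with conditional probability $O(1/n)$. One step covers at most $qm$ such pairs between two given cells. By Azuma's inequality we may assume that
\begin{equation}\label{eq:spread}
\text{between any two cells, equal or not, $A$ covers $O(\delta m^2)$ pairs of points $\ge\delta n$.}
\end{equation}

\head{Phase 2: most of the non-congruent pairs.}
Let $\pi$ be the product of the template in Lemma~\ref{lem:template} with a power of $\tau$, of total order $N$. Obtain $\pi'$ from $\pi$ by removing mass $\theta$, in the first factor, from each distinct permutation of each tuple $(a,M-1,\dots,M-1)$ with $a\ge1$. Define the reserve $R$ by
\[
p=\theta M^2,\qquad p'=\big((k-2)(M-2)+1\big)p .
\]
As $|X|=(M-2)|W|$, condition~\eqref{eq:reserve} holds with $c$ depending only on $k$, $\xi$ and $\theta$.

Draw $k$ cells from the measure $\pi'$, and then independent uniform points in these cells. Let $\omega_0(B)$ be $(Nm)^2/(k(k-1))$ times the measure of the event that the points form the $k$-set $B$. Each pair $e$ in the union of the cells has load $1-p_e+o(1)$. If $B$ comes from the tuple of cells $a$, then
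\begin{equation}\label{eq:cells}
0\le\ex(B)\le m\,e(a)+O(m).
\end{equation}
For the lower bound, let $n^*=n-Nm\ge m$ and note that $\bs(B)\ge kn^*+q(n-n^*-m)/2\ge qn/2$.

Let $\kappa=\prod_{i=2}^{k-1}(1-i\gamma)\ge1/2$. Put $\omega(B)=\omega_0(B)/\kappa$ if $B$ contains no congruent pair, no point below $\delta n$ and no pair covered by $A$. Put $\omega(B)=0$ otherwise. Residues are equidistributed in each cell. So the first restriction retains a fraction $\kappa+o(1)$ of the load of a non-congruent pair, and a fraction $(1-\gamma)\kappa+o(1)$ of the weight of each tuple of cells through a given point. In particular, each pair $e$ has $\omega$-load at most $1-p_e+o(1)$.

The other two restrictions remove weight $O(\delta n)$ at each point $x\ge\delta n$. For points below $\delta n$ and covered pairs at $x$, this holds because pair loads are at most $1+o(1)$. For covered pairs not containing $x$, it follows from~\eqref{eq:spread}.

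Proposition~\ref{pro:reserve} now gives $R$ satisfying (b), and a packing $P$ that shares no pair with $A$ or $R$, with the following properties.
\begin{enumerate}
\item[(P1)] Each point lies in $O(\delta n)$ non-congruent pairs that are outside $R$ and not covered by $A\cup P$.
\item[(P2)] For low $x$, the blocks of $P$ through $x$ have total excess at most $(1-\gamma)xn/q+O(mn)$.
\item[(P3)] For each point $y$ and each class not containing $y$, only $O(\xi\gamma n)$ blocks of $P$ contain $y$, a point of that class, and a low point other than $y$.
\end{enumerate}
For (P1), use the indicator function of the blocks through $x\ge\delta n$. These blocks of $P$ cover $(1-\gamma)\sum_{e\ni x}(1-p_e)-O(\delta n)$ pairs at $x$. By Chernoff's bound, $x$ lies in $(1-\gamma)\sum_{e\ni x}(1-p_e)+o(n)$ non-congruent pairs outside $R$. For (P2), use the function $\ex(B)/(kn)$ on the blocks through $x$, together with~\eqref{eq:cells} and $\E_\pi[e(a)\mid a_1]=a_1$. For (P3), sum over the low point $u$. The $O(\xi\gamma n)$ points $u$ in the class contribute weight $O(1)$ each, and the $O(\xi n)$ others contribute $O(\gamma)$ each.

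\head{Phase 3: the non-congruent pairs at low points.}
Call a pair \emph{stray} if it is uncovered, non-congruent and contains a low point. No such pair is in $R$. While there is a stray pair $xy$ with $x$ low, we add a block
\[
B=\{x,y,z_1,\dots,z_{k-2}\},\qquad z_i\equiv x\pmod D,\qquad n/10\le z_i\le9n/10,\qquad 0\le\ex(B)\le\eta n,
\]
and delete any blocks of $P$ that cover the pairs $yz_i$.

A point is \emph{busy} once it has served $\sqrt\delta\,n$ times as a $z_i$ or as a point other than $y$ in a deleted block. An integer is \emph{busy} once it has occurred $\sqrt\delta\,n$ times as a sum $z_i+z_j$. We require that:
\begin{enumerate}
\item[(i)] no pair $xz_i$ or $yz_i$ is covered by $A$ or by an earlier block of this phase, and no $z_i$ is busy;
\item[(ii)] the deleted blocks contain no low or busy point, except possibly $y$;
\item[(iii)] the $z_i$ are distinct, the pairs $z_iz_j$ are uncovered, and no sum $z_i+z_j$ is busy.
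\end{enumerate}
Since $P$ covers no congruent pair, these conditions keep the family a packing.

By (ii), new stray pairs arise only when $y$ is low. They join $y$ to points that are not low, and there are $O(1)$ of them per step. So stray pairs with two low points are never created. By (P1), each low point lies in $O(\delta n)$ stray pairs during the whole phase, and hence in $O(\delta n)$ added blocks. There are $O(\delta n^2)$ steps, so there are $O(\sqrt\delta\,n)$ busy points and busy integers. Every point lies in $O(\sqrt\delta\,n)$ added or deleted blocks.

It remains to see that a choice always exists. The number $(T-x-y)/(k-2)$ lies between $n/5$ and $4n/5$. Choose the $z_i$ in the class of $x$ and within $n/10$ of this number. There are $\Omega(\eta(\gamma n)^{k-2})$ such tuples with $0\le\ex(B)\le\eta n$. As $k-2\ge2$, each value of a single $z_i$ occurs in $O(\eta(\gamma n)^{k-3})$ of them. By (P3), conditions (i) and (ii) exclude $O(\xi\gamma n+\sqrt\delta\,n)$ values. Condition (iii) excludes $O(\sqrt\delta\,n(\gamma n)^{k-3})$ tuples. The excluded proportion is therefore $O(\xi+\sqrt\delta/(\eta\gamma))<1$.

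\head{Phase 4: the congruent pairs at low points.}
Take the low points $x$ in increasing order. The set $U$ of points whose pair with $x$ is uncovered lies in the class of $x$, and $q\mid|U|$. A class contains $O(\xi\gamma n)$ low points, and each earlier one accounts for at most one block through $x$ in this phase. So $U$ misses only $O(\xi\gamma n)$ points of the class.

The covered pairs inside $U$ form an $O(\xi\gamma n)$-sparse graph. Indeed, Phase 1 contributes an $O(\delta n)$-sparse graph, and each earlier step of Phase 4 in this class contributes a $q$-sparse graph. The congruent pairs used in Phase 3 have degrees $O(\sqrt\delta\,n)$. Among them, any given sum occurs for $O(\sqrt\delta\,n)$ pairs $z_iz_j$, and for $O(\xi\gamma n)$ pairs of the class containing a low point.

Identify the class with an interval by dividing by $D$, and apply Lemma~\ref{lem:link}. We obtain blocks that cover all the remaining pairs at $x$ and whose excesses differ by at most $D$. The mean of $U$ is $n/2+O(\xi n)$, so these excesses are at most $O(\xi n)$.

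We check that they are nonnegative. By~\eqref{eq:budget}, their total is the budget of $x$ minus the excesses of the blocks already through $x$. Accounting for Phases 1 to 4 in order, this total is at least
\[
x(r-1)-3\delta^2n^2-\Big(\frac{(1-\gamma)xn}q+O(mn)\Big)-O(\eta\delta n^2)-O(\xi\gamma xn)\ \ge\ \frac{\gamma xn}{2q}.
\]
Here we used that $x\ge\delta n$, that the deleted blocks had nonnegative excess, and that at most $\gamma x+1$ earlier low points lie in the class of $x$. There are at most $(\gamma n+1)/q$ new blocks, so their average excess is at least $x/3>D$. Hence each has nonnegative excess.

\head{Phase 5: completion.}
The uncovered pairs form a graph $G$ on $X\cup W$, which is divisible because $n$ is admissible. By (P1) and the degree bounds in Phases 1 and 3, at each point $G$ differs from $R$ in $O(\sqrt\delta\,n)$ non-congruent pairs. It also differs in at most $\gamma n$ congruent pairs. As $\gamma\ll\theta$, Proposition~\ref{pro:reserve}(b) decomposes $G$ into blocks with at least $k-2$ points in $W$. Each of them has sum at least $(k-2)(1-2\xi)n\ge qn/2$.

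We have built an $S(2,k,n)$ in which all block-sums are at least $T$. Together with Proposition~\ref{pro:min}, this proves Theorem~\ref{thm:main}. \qed

\section{Difference-Sum and Ratio-Sum of Steiner Systems}\label{sec:diff}

By Proposition~\ref{pro:var}, the block-sums can lie between $(k/2-\alpha-o(1))n$ and $(k/2+\beta+o(1))n$ only if $\alpha\beta\ge k/12$. For large blocks and windows that are not too lopsided, this is the only obstruction.

\begin{theorem}\label{thm:window}
Let $k\ge109$, $\alpha,\beta\ge3$ and $\alpha\beta\ge k/12$. For every $\zeta>0$ and every sufficiently large admissible $n$, there is an $S(2,k,n)$ with
\[
\mis\ge(k/2-\alpha-\zeta)n\qquad\text{and}\qquad\mas\le(k/2+\beta+\zeta)n .
\]
\end{theorem}

Equality in the variance bound requires a sum that takes only two values. The next lemma provides one.

\begin{lemma}\label{lem:two}
If $\alpha,\beta\ge3$ and $\alpha\beta=k/12$, there are pairwise independent random variables $Z_1,\dots,Z_k$, uniform on the real interval $[-\frac12,\frac12]$, whose sum always lies in $\{-\alpha,\beta\}$.
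\end{lemma}
\begin{proof}
Note that $k\ge108$. Write $k=g+3h$ with $g\in\{4,5,6\}$, and let $Y=Z_1+\dots+Z_g$. Let $\nu_c$ be the distribution in which $Z_1,\dots,Z_{g-1}$ are independent and uniform, and $Z_g$ is determined by $Y\equiv c\pmod1$. Under $\nu_c$, any three of the $g$ variables are independent and uniform. Define $(Z_1,\dots,Z_g)$ jointly with $S\in\{-\alpha,\beta\}$ by the measures
\[
\frac{\alpha+Y}{\alpha+\beta}\,\nu_{\beta-h/2}\quad\text{on }\{S=\beta\},\qquad
\frac{\beta-Y}{\alpha+\beta}\,\nu_{-\alpha-h/2}\quad\text{on }\{S=-\alpha\}.
\]
They are nonnegative because $|Y|\le3$. Under each $\nu_c$ we have $\E[Y\mid Z_i,Z_j]=Z_i+Z_j$. It follows that the two measures add up to a probability distribution in which $Z_1,\dots,Z_g$ are pairwise independent and uniform, and that $\E[S\mid Z_i]=Z_i$. In particular $\E S=0$, so $\E S^2=\alpha\beta$.

Let $H=S-Y$. Then $H\in h/2+\mathbb Z$ and $|H|\le k/36+3\le h/2$. Moreover,
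\[
\E[H\mid Z_i]=0\quad(i\le g),\qquad \E H^2=\alpha\beta-\frac{2g}{12}+\frac g{12}=\frac h4 .
\]
Choose $(s_1,\dots,s_h)$ uniformly among the vectors in $\{\pm\frac12\}^h$ with sum $H$. By symmetry and the last display, each $s_j$ is uniform and independent of each $Z_i$, $i\le g$, and the $s_j$ are pairwise independent.

Finally, consider three uniform variables on $[-\frac12,\frac12]$, two independent and the third determined by requiring the sum to be $\frac12$ modulo $1$. They are pairwise independent, and their sum is $\pm\frac12$ with equal probabilities. For each $j$, independently draw such a triple conditioned on having sum $s_j$. These $3h$ variables and $Z_1,\dots,Z_g$ are pairwise independent and uniform, and their sum is $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Since $(k-1)/12\ge9$, we can decrease $\alpha$ and $\beta$ and apply Lemma~\ref{lem:two} both to $k$ and to $k-1$. After randomly permuting the coordinates, we obtain symmetric distributions on $k$-tuples and on $(k-1)$-tuples whose sums lie between $-\alpha$ and $\beta$.

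Take $1/N\ll w\ll\zeta$, with $\zeta<1$. Let $W$ be the middle $\lfloor wn\rfloor$ points, and let $X$ be the remaining ones. Cut $X$ into $N$ consecutive cells whose sizes differ by at most $1$. Convert a variable $Z$ into a uniform point of cell number $\lceil N(Z+\frac12)\rceil$. This point is $(Z+\frac12)n+O(wn)$. Let $p=w/(4k)$ and $p'=1/2$, so that~\eqref{eq:reserve} holds. Let $\omega$ be the sum of three weightings.
\begin{itemize}
\item Combine a uniform point of $W$ with a converted $(k-1)$-tuple. Scale so that pairs between $X$ and $W$ have load $1-p+o(1)$. Pairs inside $X$ then have load $t+o(1)$, where $t=(1-p)(k-2)|W|/|X|<1$.
\item Take converted $k$-tuples, scaled so that pairs inside $X$ receive load $1-t+o(1)$.
\item Weight the $k$-subsets of $W$ equally, so that pairs inside $W$ have load $1/2$.
\end{itemize}
Each pair $e$ has load $1-p_e+o(1)$, and every block in the support has its sum in the required range. Proposition~\ref{pro:reserve}(a) gives a packing that covers all but $o(n)$ of the pairs outside $R$ at each point. Part (b) completes it to an $S(2,k,n)$. The added blocks have at least $k-2$ points in $W$, so their sums are within $2n$ of $kn/2$.
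\end{proof}

\begin{corollary}\label{cor:diff}
Let $k\ge120$. As $n\to\infty$ through admissible orders, the minima over all systems $S(2,k,n)$ satisfy
\[
\min\ds=\Big(\sqrt{k/3}+o(1)\Big)n,\qquad \min\rs=\frac{\sqrt{3k+1}+1}{\sqrt{3k+1}-1}+o(1).
\]
\end{corollary}
\begin{proof}
Both lower bounds follow from Proposition~\ref{pro:var}, since $\sigma/n\to\sqrt{k/12}$ and $\sigma^2/\bar s^2\to1/(3k)$. For the difference-sum, use Theorem~\ref{thm:window} with $\alpha=\beta=\sqrt{k/12}$. For the ratio-sum, put $s=\sqrt{3k+1}\ge19$, $\alpha=(s-1)/6$ and $\beta=(s+1)/6$. Then $\alpha\beta=k/12$, $k/2-\alpha=s(s-1)/6$ and $k/2+\beta=s(s+1)/6$.
\end{proof}

Some restriction on $k$ is necessary, as the formula for the difference-sum fails for $k=4$. Suppose that it held along a sequence of orders. Center and rescale the points of a random block, taken in random order, and pass to a limit. By the proof of Proposition~\ref{pro:var}, we obtain pairwise independent uniform variables $Z_1,\dots,Z_4$ on $[-\frac12,\frac12]$ with sum $\pm1/\sqrt3$. With $\lambda=\pi\sqrt3$, this gives $e^{i\lambda(Z_1+Z_2)}=-e^{-i\lambda(Z_3+Z_4)}$. Taking expectations yields $\sin(\lambda/2)=0$, which is false.

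\section{Concluding Remarks and Open Problems}\label{sec:conclusions}\label{sec:end}

For Steiner $2$-designs, the min-sum bound of Dau and Milenkovic is exact for every block size once the order is large. For blocks of size at least $120$, the variance of the block-sums is asymptotically the only obstruction to a small difference-sum or ratio-sum. Our proofs establish existence and give no practical bound on the order. The following problems remain open.
\begin{enumerate}
\item Find explicit MaxMinSum systems with $k\ge4$ and moderate order.
\item Determine the optimal difference-sum and ratio-sum for $4\le k<120$, and the size of the error terms in Corollary~\ref{cor:diff}. The proof already gives the difference-sum for $k\ge109$.
\item Determine the exact optimal min-sum of an $S(t,k,n)$ for $t\ge3$ and large $n$.
\end{enumerate}

\end{document}
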